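\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[unicode,pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\gnr}{\mathrm{gnr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
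\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\renewcommand{\phi}{\varphi}

\title[Degree three unramified cohomology: a short proof]{A short proof of the formula for degree three unramified cohomology of finite linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lagarde's formula for the third unramified cohomology group of $k(V)^G$, where $k$ is any field and $G$ is any finite $k$-group of order invertible in $k$. Each group-theoretic residue is realised by rescaling the coordinates of $V$, so that no auxiliary field of cohomological dimension two is needed. The negligible classes are computed by adding a virtual representation to its dual, which replaces the higher transfers of Fulton and MacPherson. The same argument shows that the $2$-primary error term in the formula is killed by $4$, and by $2$ if $-1$ is a square in $k$.
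\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a faithful linear representation of a finite group scheme $G$ over a field $k$. Noether's problem asks whether the invariant field $k(V)^G$ is rational over $k$. The unramified cohomology groups of Colliot-Thélène and Ojanguren \cite{CTO89} obstruct a positive answer, and one would like to read them off from $G$. Over $\C$ and in degree two, Saltman \cite{Sal84} showed that the obstruction can be non-zero, and Bogomolov \cite{Bog87} expressed it in terms of group cohomology.

In degree three, still over $\C$, Saltman \cite{Sal95} proved that all unramified classes are inflated from $G$. Peyre identified the kernel of inflation with the Chow group $\CH^2(BG)$ in \cite{Pey99}. In \cite{Pey08} he characterised the classes with unramified image by group-theoretic residues, and showed that the kernel consists, away from $2$, of Saltman's permutation negligible classes. Kahn and Nguyen \cite{KN16} extended the residue criterion to cycle modules, for constant groups over fields with enough roots of unity. Over a general field, residues of this kind were used for the Brauer group by Loughran and Santens \cite{LS24}. The degree three formula for every $k$ and every $G$ of order invertible in $k$ is a recent theorem of Lagarde \cite[Theorem~3.6]{Lag26}.

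\subsection{Main results}
Our purpose is to give a simpler proof of Lagarde's theorem in its full generality. Write $\Pi:=G(\kbar)\rtimes\Gamma_k$, and let $\Lambda(2)$ be the part of $\Q/\Z(2)$ prime to the characteristic. The groups of globally unramified and of permutation negligible classes are recalled in \S\ref{sec:statement}.

\begin{thm}[Theorem \ref{main}]
Suppose that the order of $G$ is invertible in $k$. Inflation gives an exact sequence
\[0\longrightarrow \CH^2(B_kG)\longrightarrow \rmH^3_\gnr(\Pi,\Lambda(2))\longrightarrow \rmH^3_\nr(k(V)^G,\Lambda(2))\longrightarrow 0,\]
whose first term is generated by Chern classes of $k$-representations. The image of this term contains $\rmH^3_\per(\Pi,\Lambda(2))$. For constant $G$, the quotient of the former by the latter is killed by $2[k(\sqrt{-1}):k]$, and it vanishes if $G$ has odd order.
\end{thm}

In \cite{Pey08} and \cite{Lag26}, this quotient is shown to be killed by an unspecified power of $2$. The explicit bound is a by-product of our argument.

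\subsubsection{Comparison with earlier proofs}
We keep the division into three steps of \cite{Pey08} and \cite{Lag26}. The first step (\S\ref{sec:sequence}) determines the kernel and the image of inflation. As in those papers, it rests on the Merkurjev--Suslin theorem and on Bloch--Ogus theory. We phrase it with motivic complexes, in the spirit of \cite{Pey99}, and claim no novelty for it. The simplifications concern the other two steps.

The second step (\S\S\ref{sec:scaling}--\ref{sec:inverse}) is the residue criterion. Lagarde first proves that ramification is detected by evaluation at $L((t))$-points, where $L$ has cohomological dimension at most $2$. This uses a theorem of Ducros \cite{Duc98} and an approximation argument. He then produces suitable points on pro-étale covers by versality. We replace all of this with one substitution: a linear form on which inertia acts with weight $i$ is multiplied by $s^i$. In particular, the reduction to a product group made in \cite{Pey08} and \cite{KN16} is not needed either.

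The third step (\S\ref{sec:negligible}) finds generators for $\CH^2(B_kG)$. Peyre and Lagarde both use the higher transfers of Fulton and MacPherson \cite{FM87}, their formula for $c_2$ of a direct image, and a further identity that eliminates the higher transfer again. We observe that if $y$ is a virtual bundle of rank zero, then $y+y^\vee$ is supported in codimension two. The second Chern class of such an element is the opposite of its cycle, and therefore commutes with the ordinary transfer. This simplifies the proof even over $\C$.

\subsubsection{Earlier ideas used here}
The argument with inertia groups in the first half of Proposition~\ref{inverse} and the reduction to Sylow subgroups follow \cite{Pey08} and \cite{Lag26}. So does the use of injectivity in degree two (Lemma~\ref{degreetwo}). The substitution in Lemma~\ref{scaling} is an equivariant version of the monomial valuation that Ito and Reid \cite{IR96} attach to a group element. Lemma~\ref{newton} is an integral Riemann--Roch formula of the type studied in \cite{EK78} and \cite{FM87}; what matters here is its proof. Lemma~\ref{induction} is modelled on the degree zero form of Brauer's theorem in \cite[Proposition~1.5]{Del73}. The monomiality statement behind it is known, and is also used in \cite{Lag26}; we prove it by Roquette's method \cite{Roq58}.

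No result of \cite{Pey99}, \cite{Pey08}, \cite{KN16} or \cite{Lag26} is assumed. The general theorems that we use are stated in \S\ref{sec:prelim}, apart from a classical fact on groups of prime power order, which is stated before Lemma~\ref{induction}.

\subsection{Notation and conventions}
The field $k$ has exponential characteristic $p\ge1$. For any field $L$, we write $\overline L$ for a separable closure and $\Gamma_L:=\Gal(\overline L/L)$. With $m$ running over the integers prime to $p$, we set
\[\Lambda(j):=(\Q/\Z)'(j)=\varinjlim\mmu_m^{\otimes j},\qquad I:=\widehat{\Z}'(1)=\varprojlim\mmu_m .\]
A profinite group equipped with a homomorphism to $\Gamma_k$ acts on these groups through $\Gamma_k$, and we write this action as $x\mapsto{}^dx$. Homomorphisms and cohomology of profinite groups are continuous. Throughout, $G$ is a finite $k$-group whose order $n$ is prime to $p$.

\section{Preliminaries}\label{sec:prelim}

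\subsection{Classifying schemes}
Fix an integer $c\ge3$ and a \emph{classifying pair} $(U\subset V,c)$. This means that $V$ is a faithful $k$-representation of $G$, viewed as an affine space, and that $U$ is a $G$-stable open subset with free action whose complement has codimension at least $c+1$. The quotient $X:=U/G$ is smooth and quasi-projective, and $\CH^2(B_kG):=\CH^2(X)$, see \cite{Tot99}. The cover $U_{\kbar}\to X$ is Galois with group $\Pi:=G(\kbar)\rtimes\Gamma_k$; this is the group denoted by $\pi_1^\et(X,\overline x)^{[p']}$ in \cite{Lag26}. We put
\[E:=\kbar(V),\qquad F:=k(X)=E^\Pi .\]

For $1\le i\le3$ we have $\rmH^i_\et(U_{\kbar},\Lambda(2))=\rmH^i_\et(V_{\kbar},\Lambda(2))=0$, by semi-purity and the acyclicity of affine space \cite[VI.9.1 and VI.4.20]{Mil80}. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{HS}
\rmH^3(\Pi,\Lambda(2))=\rmH^3_\et(X,\Lambda(2)).
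\end{equation}
Restriction to the generic point of $X$ corresponds to inflation along $\Gamma_F\to\Pi$. For a field $M\supset F$, we denote by $\alpha_M\in\rmH^3(M,\Lambda(2))$ the image of a class $\alpha\in\rmH^3(\Pi,\Lambda(2))$.

\subsection{Residues}\label{sec:residues}
Let $\Delta$ be a profinite group with a homomorphism to $\Gamma_k$. As $I$ has cohomological dimension one and $\rmH^1(I,\Lambda(2))=\Lambda(1)$, the Hochschild--Serre spectral sequence defines a map
\[\partial_\Delta:\rmH^3(I\rtimes\Delta,\Lambda(2))\longrightarrow\rmH^2(\Delta,\Lambda(1)),\]
which is natural for homomorphisms $\Delta'\to\Delta$ over $\Gamma_k$.

Let $M\supset k$ be a field that is complete for a discrete valuation trivial on $k$, with residue field $\kappa$. The wild inertia subgroup of $\Gamma_M$ is pro-$p$ (trivial if $p=1$). A compatible system of roots $t^{1/m}$ of a uniformiser identifies the quotient of $\Gamma_M$ by this subgroup with $I\rtimes\Gamma_\kappa$, where $\Gamma_\kappa$ fixes the chosen roots. Hence $\rmH^3(M,\Lambda(2))=\rmH^3(I\rtimes\Gamma_\kappa,\Lambda(2))$, and the usual residue $\partial_M$ is the map $\partial_{\Gamma_\kappa}$; see \cite[Part~I, \S\S6--7]{GMS03}. Sign conventions will play no role.

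The group $\rmH^3_\nr(F,\Lambda(2))$ consists of the classes with zero residue in the completion of $F$ at every discrete valuation trivial on $k$. Such a class also has zero residue in $M$, for every $k$-embedding $F\hookrightarrow M$ with $M$ as above. This is the usual functoriality of residues, the valuation of $M$ being either trivial or discrete on $F$; see \cite[\S1]{CTO89}.

\subsection{Motivic cohomology in weight two}\label{sec:motivic}
Let $Y$ be a smooth, connected and quasi-projective $k$-variety, and let $\Z(j)$ be Bloch's cycle complex, viewed as a complex of étale sheaves. There are isomorphisms $\Z/m(j)\simeq\mmu_m^{\otimes j}$ for $m$ prime to $p$, compatible with products \cite{GL01}. Thus $\Lambda(j)$ is the prime-to-$p$ summand of $\Q/\Z(j)$. One also has $\rmH^i_\et(Y,\Q(2))=\CH^2(Y,4-i)\otimes\Q$; see \cite[\S2.1 and Théorème~2.6]{Kah12}. We write $\delta$ for the connecting maps of the triangles $\Z(j)\to\Q(j)\to\Q/\Z(j)$.

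We use the Merkurjev--Suslin theorem in the form of the exact sequence of Lichtenbaum and Kahn \cite[Proposition~2.9]{Kah12}:
\begin{equation}\label{LK}
0\longrightarrow\CH^2(Y)\xrightarrow{z\mapsto z_\et}\rmH^4_\et(Y,\Z(2))\longrightarrow\rmH^0(Y,\mathscr H^3_\et(\Q/\Z(2)))\longrightarrow0 .
\end{equation}
Here $\mathscr H^3_\et$ is the Zariski sheaf associated with $\rmH^3_\et$. The first map is the change of topology, and the composite of $\delta$ with the second one is the sheafification map. By Bloch--Ogus theory, $\rmH^0(Y,\mathscr H^3_\et(\Lambda(2)))$ is the subgroup of $\rmH^3(k(Y),\Lambda(2))$ formed by the classes with zero residue at all codimension one points of $Y$; see \cite{BO74} and \cite[Theorem~4.1.1]{CT95}.

\subsection{Reminders on $K$-theory}\label{sec:K}
For $Y$ as above, let $\Fil^2K_0(Y)$ be the subgroup generated by the classes $[\mathscr O_Z]$ of integral closed subschemes of codimension at least $2$. We need two standard facts.
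\begin{enumerate}
\item[(K1)] An element of $K_0(Y)$ lies in $\Fil^2K_0(Y)$ if and only if its rank and its first Chern class vanish. One has $c_2(\mathscr O_Z)=-[Z]$ if $Z$ has codimension $2$, and $c_2(\mathscr O_Z)=0$ if $Z$ has larger codimension \cite[Examples~15.1.5 and 15.3.6]{Ful98}. Hence $c_2:\Fil^2K_0(Y)\to\CH^2(Y)$ is a surjective homomorphism, and it commutes with pushforward along finite étale morphisms.
\item[(K2)] Let $\Rep_k(G)$ be the group of virtual $k$-representations. The associated bundle map $\Rep_k(G)\to K_0(X)$ is surjective. Indeed, it is the composite $\Rep_k(G)\simeq K_0^G(V)\twoheadrightarrow K_0^G(U)=K_0(X)$ given by homotopy invariance and localisation \cite[Theorems~4.1, 2.7 and 5.7]{Tho87}.
\end{enumerate}

\section{Main theorem}\label{sec:statement}

The two definitions below are those of \cite[\S3]{Lag26}.

\subsection{Globally unramified classes}
Let $\mu:I\to G(\kbar)$ be a homomorphism and $D\subset\Pi$ a closed subgroup. We call the pair $(\mu,D)$ \emph{admissible} if
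\begin{equation}\label{admissible}
d\,\mu(x)\,d^{-1}=\mu({}^dx)\qquad\text{for all }d\in D,\ x\in I .
\end{equation}
Equivalently, the map $\phi_{\mu,D}:I\rtimes D\to\Pi$, $(x,d)\mapsto\mu(x)d$, is a homomorphism. We then set
\[\partial_{\mu,D}:=\partial_D\circ\phi_{\mu,D}^*:\rmH^3(\Pi,\Lambda(2))\longrightarrow\rmH^2(D,\Lambda(1)).\]

\begin{defn}
A class in $\rmH^3(\Pi,\Lambda(2))$ is \emph{globally unramified} if it is killed by $\partial_{\mu,D}$ for every admissible pair such that the image of $D$ in $\Gamma_k$ is pro-$\ell$ for some prime $\ell\ne p$. These classes form the subgroup $\rmH^3_\gnr(\Pi,\Lambda(2))$.
\end{defn}

\subsection{Permutation negligible classes}
By a \emph{standard cover} we mean a finite étale morphism $\pi:Y=U_K/H\to X$, where $K\subset\kbar$ is a finite extension of $k$ and $H$ is a $K$-subgroup of $G_K$. As $\Pic(U_K)=0$, the group $\Pic(Y)$ is killed by $n$. Each $a\in\Pic(Y)$ therefore lifts through the Kummer sequence to a class $\widetilde a$ in $\rmH^1_\et(Y,\Lambda(1))=\rmH^1(H(\kbar)\rtimes\Gamma_K,\Lambda(1))$. One normalises $\widetilde a$ to vanish on $\Gamma_K$, although the choice of lift will not matter.

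Applying the connecting morphism $\Q/\Z\to\Z[1]$ to the first factor, and twisting, gives a morphism $\Lambda(1)\otimes^{\mathbf L}\Lambda(1)\to\Lambda(2)[1]$. It induces a product
\[\smile\;:\rmH^1_\et(Y,\Lambda(1))\otimes\rmH^1_\et(Y,\Lambda(1))\longrightarrow\rmH^3_\et(Y,\Lambda(2)).\]

\begin{defn}
The subgroup $\rmH^3_\per(\Pi,\Lambda(2))$ of \emph{permutation negligible classes} is generated, via \eqref{HS}, by the corestrictions $\pi_*(\widetilde a\smile\widetilde b)$, for all standard covers $\pi:Y\to X$ and all $a,b\in\Pic(Y)$.
\end{defn}

\subsection{Statement of the main theorem}
Except for the explicit bound in (ii), the following is \cite[Theorem~3.6]{Lag26}.

\begin{thm}\label{main}
Let $G$ be a finite group scheme over a field $k$, of order invertible in $k$, and let $X=U/G$ come from a classifying pair with $c\ge3$.
\begin{enumerate}
\item[(i)] Restriction to the generic point gives an exact sequence
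\[0\longrightarrow\CH^2(X)\longrightarrow\rmH^3_\gnr(\Pi,\Lambda(2))\longrightarrow\rmH^3_\nr(k(X),\Lambda(2))\longrightarrow0,\]
and the second Chern classes of the $k$-representations of $G$ generate $\CH^2(X)$.
\item[(ii)] If $G$ is constant, it induces a surjection
\[\rmH^3_\gnr(\Pi,\Lambda(2))\big/\rmH^3_\per(\Pi,\Lambda(2))\twoheadrightarrow\rmH^3_\nr(k(X),\Lambda(2))\]
whose kernel is killed by $2[k(\sqrt{-1}):k]$. This map is bijective when $G$ has odd order.
\end{enumerate}
\end{thm}

\section{Proof of the main theorem}

\subsection{Kernel and image of inflation}\label{sec:sequence}
Let $\CH^2_\per(X)\subset\CH^2(X)$ be the subgroup generated by the classes $\pi_*(a\cdot b)$, for all standard covers $\pi:Y\to X$ and all $a,b\in\Pic(Y)$.

\begin{prop}\label{sequence}
The group $\CH^2(X)$ is killed by $n$, and there is an exact sequence
\[0\longrightarrow\CH^2(X)\overset{\cl}{\longrightarrow}\rmH^3(\Pi,\Lambda(2))\xrightarrow{\alpha\mapsto\alpha_F}\rmH^3(F,\Lambda(2)).\]
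The image of the last map contains $\rmH^3_\nr(F,\Lambda(2))$, and $\cl(\CH^2_\per(X))=\rmH^3_\per(\Pi,\Lambda(2))$.
\end{prop}

\begin{proof}
Let $r\in\{0,1\}$. Localisation and homotopy invariance for higher Chow groups \cite{Blo86,Blo94} give $\CH^2(U,r)=\CH^2(V,r)=\CH^2(\Spec\,k,r)$. This group is zero, since the $r$-simplex has no cycle of codimension $2$. By pullback and pushforward along $U\to X$, the group $\CH^2(X,r)$ is killed by $n$. So $\rmH^i_\et(X,\Q(2))=0$ for $i=3,4$, and
\[\delta:\rmH^3_\et(X,\Q/\Z(2))\longrightarrow\rmH^4_\et(X,\Z(2))\]
is bijective. Put $\cl(z):=\delta^{-1}(z_\et)$. The prime-to-$p$ part of \eqref{LK}, combined with \eqref{HS}, gives the exact sequence. It also shows that the image of the last map is $\rmH^0(X,\mathscr H^3_\et(\Lambda(2)))$, which contains every unramified class.

Let $\pi:Y\to X$ be a standard cover and let $a,b\in\Pic(Y)=\rmH^2_\et(Y,\Z(1))$. Up to sign, the Kummer map is $\delta$ and the product $\widetilde a\smile\widetilde b$ is $\delta(\widetilde a)\cdot\widetilde b$. Hence
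\[\delta(\widetilde a\smile\widetilde b)=\pm\,\delta(\widetilde a)\cdot\delta(\widetilde b)=\pm(a\cdot b)_\et .\]
On étale cohomology, $\pi_*$ is induced by the trace $\pi_*\pi^*\to\id$, so it commutes with $\delta$. On Bloch's complex the trace is the pushforward of cycles, as one sees over an étale cover of $X$ that splits $\pi$. So $\pi_*$ also commutes with $z\mapsto z_\et$. We obtain $\pi_*(\widetilde a\smile\widetilde b)=\pm\,\cl(\pi_*(a\cdot b))$, which proves the last assertion.
\end{proof}

\subsection{Realising the residues by valuations}\label{sec:scaling}
Let $M$ be a complete field as in \S\ref{sec:residues}, with residue field $\kappa$. A $k$-embedding $F\hookrightarrow M$ extends to an embedding $j:E\hookrightarrow\overline M$. The rule $\gamma\circ j=j\circ\rho(\gamma)$ defines a homomorphism $\rho:\Gamma_M\to\Pi$, and $\alpha_M=\rho^*\alpha$ for all $\alpha\in\rmH^3(\Pi,\Lambda(2))$. Suppose that $\rho$ factors as
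\begin{equation}\label{factor}
\Gamma_M\longrightarrow I\rtimes\Gamma_\kappa\xrightarrow{\id\rtimes f}I\rtimes D\xrightarrow{\phi_{\mu,D}}\Pi
\end{equation}
for an admissible pair $(\mu,D)$ and a homomorphism $f:\Gamma_\kappa\to D$ over $\Gamma_k$. The naturality of $\partial_\Delta$ then gives
\begin{equation}\label{local}
\partial_M(\alpha_M)=f^*\partial_{\mu,D}(\alpha).
\end{equation}
The next two lemmas show that every admissible pair occurs in this way, with $f^*$ injective.

\begin{lem}\label{scaling}
Let $(\mu,D)$ be admissible, let $L:=E^D$ and let $f:\Gamma_L\to\Gal(E/L)=D$ be the projection. For $M=L((t))$, there is an embedding $j$ as above whose associated homomorphism $\rho$ is \eqref{factor}.
\end{lem}

\begin{proof}
The map $\mu$ factors through $I/nI=\mmu_n$. Decompose the space of linear forms on $V_{\kbar}$ as $W_0\oplus\dots\oplus W_{n-1}$, where $\mu(\zeta)$ acts on $W_i$ as $\zeta^i$ for $\zeta\in\mmu_n$. The group $D$ acts semi-linearly on this space and preserves each $W_i$. Indeed, for $d\in D$ and $w\in W_i$, relation \eqref{admissible} gives
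\[\mu({}^d\zeta)(dw)=d(\mu(\zeta)w)=d(\zeta^iw)=({}^d\zeta)^i\,dw .\]

Let $s$ be an indeterminate, and define a morphism of $\kbar$-algebras
\[j:\kbar[V]\longrightarrow E[s],\qquad j(w):=s^iw\quad\text{for }w\in W_i .\]
Setting $s=1$ shows that $j$ is injective, so it extends to $j:E\hookrightarrow E(s)$. Put $t:=s^n$. The extension $E(s)/L(t)$ is Galois with group $\mmu_n\rtimes D$, where $\zeta\in\mmu_n$ fixes $E$ and sends $s$ to $\zeta s$, while $D$ acts on $E$ and fixes $s$. We have
\begin{equation}\label{equivariance}
\zeta\circ j=j\circ\mu(\zeta)\qquad\text{and}\qquad d\circ j=j\circ d,
\end{equation}
since both identities hold on $\kbar$ and on each $W_i$. In particular $j(F)\subset L(t)\subset M$.

Embed $E(s)$ in $\overline M$ by means of $E\subset\overline L$ and $s=t^{1/n}$. Then $\Gamma_M$ acts on $E(s)$ through $\Gamma_M\to I\rtimes\Gamma_L\to\mmu_n\rtimes D$, and \eqref{equivariance} says that $\rho$ is the composite \eqref{factor}.
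\end{proof}

\begin{lem}\label{degreetwo}
For every closed subgroup $D\subset\Pi$, the inflation map $\rmH^2(D,\Lambda(1))\to\rmH^2(E^D,\Lambda(1))$ is injective.
\end{lem}

\begin{proof}
It is enough to show that each of the maps
\[\rmH^2(D,\Lambda(1))\longrightarrow\rmH^2(D,\kbar^*)\longrightarrow\rmH^2(D,E^*)\longrightarrow\Br(E^D)\]
is injective. Multiplication by any integer prime to $p$ is bijective on $\kbar^*/\Lambda(1)$. So the torsion group $\rmH^1(D,\kbar^*/\Lambda(1))$ has trivial prime-to-$p$ part, and it maps to zero in $\rmH^2(D,\Lambda(1))$. This settles the first map. Since $\kbar[V]$ is factorial, $E^*/\kbar^*$ is the permutation module on the prime divisors of $V_{\kbar}$. Hence $\rmH^1(D,E^*/\kbar^*)=0$ by Shapiro's lemma, which settles the second map. The third is injective by Hilbert's Theorem~90.
\end{proof}

\subsection{Classes with unramified image}\label{sec:inverse}

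\begin{prop}\label{inverse}
A class $\alpha\in\rmH^3(\Pi,\Lambda(2))$ is globally unramified if and only if $\alpha_F$ is unramified.
\end{prop}

\begin{proof}
Suppose that $\alpha$ is globally unramified. Then $\partial_{\mu,D}(\alpha)=0$ for \emph{every} admissible pair. Indeed, this class has order prime to $p$, and for each prime $\ell\neq p$ its restriction to a Sylow pro-$\ell$-subgroup $D_\ell\subset D$ is $\partial_{\mu,D_\ell}(\alpha)=0$.

Let $M$ be the completion of $F$ at a discrete valuation trivial on $k$, and let $\rho:\Gamma_M\to\Pi$ be as in \S\ref{sec:scaling}. The extension $M\kbar/M$ is unramified, so $\rho$ sends the inertia subgroup into $G(\kbar)$. As $n$ is prime to $p$, it kills wild inertia and factors through $I\rtimes\Gamma_\kappa$. Let $\mu$ and $f$ be its restrictions to $I$ and to $\Gamma_\kappa$, and let $D:=f(\Gamma_\kappa)$. The pair $(\mu,D)$ is admissible and $\rho$ is the composite \eqref{factor}. By \eqref{local} we get $\partial_M(\alpha_M)=0$. Thus $\alpha_F$ is unramified.

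Conversely, suppose that $\alpha_F$ is unramified and let $(\mu,D)$ be admissible. For the embedding $F\hookrightarrow M$ of Lemma~\ref{scaling}, formula \eqref{local} gives $f^*\partial_{\mu,D}(\alpha)=\partial_M(\alpha_M)=0$. By Lemma~\ref{degreetwo}, $\partial_{\mu,D}(\alpha)=0$.
\end{proof}

\subsection{Generators for the negligible classes}\label{sec:negligible}
It remains to compare $\CH^2(X)$ with $\CH^2_\per(X)$. For a virtual bundle $y$ with dual $y^\vee$, consider the second Newton class
\[\nu(y):=c_1(y)^2-2c_2(y)=-c_2(y+y^\vee).\]
The second equality and the additivity of $\nu$ both follow from the Whitney formula. For a line bundle $\mathscr L$ we have $\nu(\mathscr L-1)=c_1(\mathscr L)^2$.

\begin{lem}\label{newton}
Let $\varpi:Y'\to Y$ be a finite étale morphism of smooth, connected and quasi-projective varieties. If $y\in K_0(Y')$ has rank zero, then $\nu(\varpi_*y)=\varpi_*\nu(y)$.
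\end{lem}

\begin{proof}
The rank and the first Chern class of $y+y^\vee$ vanish, so $y+y^\vee\in\Fil^2K_0(Y')$ by (K1). As $\varpi$ is étale, its trace form is non-degenerate, whence $(\varpi_*y)^\vee=\varpi_*(y^\vee)$. Using (K1) again, we find
\[\nu(\varpi_*y)=-c_2\big(\varpi_*(y+y^\vee)\big)=-\varpi_*c_2(y+y^\vee)=\varpi_*\nu(y).\qedhere\]
\end{proof}

Let $\ell$ be a prime. We recall that a finite $\ell$-group whose normal abelian subgroups are all cyclic is either cyclic, or a non-abelian $2$-group of dihedral, semi-dihedral or generalised quaternion type; see \cite{Roq58} or \cite[Chapter~5, Theorem~4.10]{Gor80}. In these last three cases, a cyclic subgroup of index $2$ contains a subgroup of order $4$ which is normal and not central in the whole group.

\begin{lem}\label{induction}
Let $\ell\ne p$ be a prime. Put $q:=\ell$ if $\ell$ is odd and $q:=4$ if $\ell=2$. Let $K\supset k$ be a field containing $\mmu_q$, and let $P$ be a finite $\ell$-group. Every element of dimension zero of $\Rep_K(P)$ is an integral combination of elements $\Ind_H^P(\chi-1)$, where $H\subset P$ is a subgroup and $\chi:H\to K^*$ is a character.
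\end{lem}

\begin{proof}
We first show that an irreducible $K$-representation $W$ of dimension greater than $1$ is induced from a proper subgroup. For this we may assume that $P\subset\GL(W)$.

If $P$ is not cyclic, it has a normal abelian subgroup $B$ of exponent dividing $q$ which does not consist of scalars. Namely, take the $\ell$-torsion of a non-cyclic normal abelian subgroup if there is one, and the above subgroup of order $4$ otherwise. The group $B$ is diagonalisable over $K$ and has at least two eigenspaces, which $P$ permutes transitively. So $W$ is induced from the stabiliser of one of them.

If $P=\langle g\rangle$ has order $\ell^r$, then $W=K(\zeta)$, where $g$ acts as a root of unity $\zeta\notin K$ of order $\ell^r$. The group $\Gal(K(\zeta)/K)$ is a non-trivial subgroup of the cyclic $\ell$-group $\mathrm{Ker}\big((\Z/\ell^r)^*\to(\Z/q)^*\big)$. It thus contains $1+\ell^{r-1}$, which has order $\ell$ and fixes $\zeta^\ell$. Hence $[K(\zeta):K(\zeta^\ell)]=\ell$, and $W=\bigoplus_{i=0}^{\ell-1}g^iK(\zeta^\ell)$ is induced from $\langle g^\ell\rangle$.

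We now prove the lemma by induction on $|P|$. It suffices to treat $W-\dim W$ for $W$ irreducible, and the case $\dim W=1$ is clear. Otherwise $W=\Ind_H^PW'$ for a maximal subgroup $H$, which is normal of index $\ell$. Since $\mmu_\ell\subset K$, the representation $\Ind_H^P1$ is the sum of the $\ell$ characters of $P/H$. Therefore
\[W-\dim W=\Ind_H^P(W'-\dim W')+(\dim W')\sum_{\chi:P/H\to K^*}(\chi-1),\]
and we apply the induction hypothesis to $W'-\dim W'$.
\end{proof}

\begin{prop}\label{negligible}
If $G$ is constant, then $\CH^2(X)/\CH^2_\per(X)$ is killed by $2[k(\sqrt{-1}):k]$.
\end{prop}

\begin{proof}
This group is killed by $n$, so we may fix a prime $\ell$ dividing $n$ and bound its $\ell$-primary part. Let $P\subset G$ be a Sylow $\ell$-subgroup, let $K:=k(\mmu_q)$ with $q$ as in Lemma~\ref{induction}, and let $\pi:Y=U_K/P\to X$ be the corresponding standard cover.

Let $z\in\CH^2(X)$. By (K1), we have $\pi^*z=-c_2(y)$ for some $y\in\Fil^2K_0(Y)$. By (K2) applied to $P$ over $K$, the class $y$ comes from an element of $\Rep_K(P)$, necessarily of dimension zero. Induction of representations corresponds to direct image of the associated bundles. Lemma~\ref{induction} thus gives
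\[y=\sum_im_i\,\varpi_{i*}(\mathscr L_i-1),\]
with integers $m_i$, covers $\varpi_i:U_K/H_i\to Y$ and line bundles $\mathscr L_i$ on $U_K/H_i$. As $c_1(y)=0$, Lemma~\ref{newton} yields
\[2\pi^*z=\nu(y)=\sum_im_i\,\varpi_{i*}\big(c_1(\mathscr L_i)^2\big).\]
Each $\pi\circ\varpi_i$ is a standard cover. Applying $\pi_*$, we obtain
\[2\,[K:k]\,(G:P)\,z\in\CH^2_\per(X).\]
The index $(G:P)$ is prime to $\ell$. If $\ell$ is odd, then so is $2[K:k]$, because $[K:k]$ divides $\ell-1$; the $\ell$-primary part of the quotient therefore vanishes. If $\ell=2$, then $K=k(\sqrt{-1})$ and the $2$-primary part is killed by $2[K:k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{inverse}, the group $\rmH^3_\gnr(\Pi,\Lambda(2))$ is the inverse image of $\rmH^3_\nr(F,\Lambda(2))$ under inflation. Proposition~\ref{sequence} then gives the exact sequence of (i). By (K1) and (K2), every element of $\CH^2(X)$ is of the form $c_2(W-W')$ for $k$-representations $W$ and $W'$ with $c_1(W)=c_1(W')$, and this class equals $c_2(W)-c_2(W')$. (This last argument is the one in \cite[Corollary~3.2]{Tot99}, where the result is credited to Esnault, Kahn, Levine and Viehweg.)

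By Proposition~\ref{sequence}, $\rmH^3_\per(\Pi,\Lambda(2))$ is the image of $\CH^2_\per(X)$ under the injection $\cl$. The map in (ii) is therefore well defined and surjective, with kernel $\CH^2(X)/\CH^2_\per(X)$. This group is killed by $2[k(\sqrt{-1}):k]$ by Proposition~\ref{negligible}. It is also killed by $n$, so it vanishes when $n$ is odd.
\end{proof}

\begin{rmk}
Over $\C$ the bound $2$ is optimal: Saltman \cite[Theorem~4.14]{Sal95} found $2$-groups with negligible classes that are not permutation negligible. See also the remarks following the main theorem of \cite{Pey08}.
\end{rmk}

\begin{thebibliography}{GMS03}

\bibitem[Blo86]{Blo86} S.~Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[Blo94]{Blo94} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem[BO74]{BO74} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. École Norm. Sup. (4) \textbf{7} (1974), 181--201.

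\bibitem[Bog87]{Bog87} F.~A. Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

\bibitem[CT95]{CT95} J.-L. Colliot-Thélène, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math., vol.~58, Part~1, Amer. Math. Soc., 1995, pp.~1--64.

\bibitem[CTO89]{CTO89} J.-L. Colliot-Thélène and M.~Ojanguren, \emph{Variétés unirationnelles non rationnelles: au-delà de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[Del73]{Del73} P.~Deligne, \emph{Les constantes des équations fonctionnelles des fonctions $L$}, Modular functions of one variable II, Lecture Notes in Math., vol.~349, Springer, 1973, pp.~501--597.

\bibitem[Duc98]{Duc98} A.~Ducros, \emph{Dimension cohomologique et points rationnels sur les courbes}, J. Algebra \textbf{203} (1998), 349--354.

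\bibitem[EK78]{EK78} L.~Evens and D.~S. Kahn, \emph{An integral Riemann--Roch formula for induced representations of finite groups}, Trans. Amer. Math. Soc. \textbf{245} (1978), 331--347.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[FM87]{FM87} W.~Fulton and R.~MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. (2) \textbf{125} (1987), 1--92.

\bibitem[GMS03]{GMS03} S.~Garibaldi, A.~Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series, vol.~28, Amer. Math. Soc., 2003.

\bibitem[GL01]{GL01} T.~Geisser and M.~Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.

\bibitem[Gor80]{Gor80} D.~Gorenstein, \emph{Finite groups}, second ed., Chelsea, 1980.

\bibitem[IR96]{IR96} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\C)$}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, pp.~221--240.

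\bibitem[Kah12]{Kah12} B.~Kahn, \emph{Classes de cycles motiviques étales}, Algebra Number Theory \textbf{6} (2012), 1369--1407; arXiv:1102.0375.

\bibitem[KN16]{KN16} B.~Kahn and Nguyen Thi Kim Ngan, \emph{Modules de cycles et classes non ramifiées sur un espace classifiant}, Algebr. Geom. \textbf{3} (2016), 264--295; arXiv:1211.0304.

\bibitem[Lag26]{Lag26} L.~Lagarde, \emph{Degree three unramified cohomology of homogeneous spaces with finite stabilisers}, arXiv preprint, November 2026.

\bibitem[LS24]{LS24} D.~Loughran and T.~Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.

\bibitem[Mil80]{Mil80} J.~S. Milne, \emph{Étale cohomology}, Princeton University Press, 1980.

\bibitem[Pey99]{Pey99} E.~Peyre, \emph{Application of motivic complexes to negligible classes}, Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~181--211.

\bibitem[Pey08]{Pey08} E.~Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225; arXiv:math/0212039.

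\bibitem[Roq58]{Roq58} P.~Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. \textbf{9} (1958), 241--250.

\bibitem[Sal84]{Sal84} D.~J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sal95]{Sal95} D.~J. Saltman, \emph{Brauer groups of invariant fields, geometrically negligible classes, an equivariant Chow group, and unramified $H^3$}, Proc. Sympos. Pure Math., vol.~58, Part~1, Amer. Math. Soc., 1995, pp.~189--246.

\bibitem[Tho87]{Tho87} R.~W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud., vol.~113, Princeton University Press, 1987, pp.~539--563.

\bibitem[Tot99]{Tot99} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~249--281; arXiv:math/9802097.

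\end{thebibliography}
\end{document}
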